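\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title[Dominoes on repetitive plane graphs]{The domino problem on repetitive plane graphs and Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the domino problem is undecidable on every connected, repetitive subset of the square grid that has unbounded treewidth, and more generally on a large class of amenable plane graphs. On these graphs, Seese's obstruction to a decidable monadic second-order theory therefore already applies to dominoes. We deduce an implication conjectured by Bartholdi, for all post-critically finite rational maps: if the domino problem is decidable on a generic Schreier graph of the iterated monodromy group, then the Julia set is finitely ramified.
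\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a graph whose edges are labelled by a finite set $A$. The \emph{domino problem} on $\Gamma$ takes as input a finite set $B$ and a \emph{tileset} $\Theta\subseteq B\times A\times B$. It asks for a colouring $\tau$ of the vertices by $B$ such that $(\tau(x),a,\tau(y))\in\Theta$ for every edge from $x$ to $y$ labelled $a$. Berger~\cite{berger} proved that it is undecidable on the square grid.

The existence of a tiling is a very special sentence of monadic second-order logic. For that logic there is a general source of undecidability: a graph of unbounded treewidth has arbitrarily large grids as minors~\cite{rs}, and in bounded degree formulas can speak of these minors~\cite{seese}. Dominoes have a harder task. They must find the grids, whose edges may be arbitrarily long paths, without a seed to start from; and they must still tile the rest of the graph. We show that, in the plane, they can do so under mild assumptions.

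\subsection{Undecidability results}
A labelled graph is \emph{repetitive} if each of its balls has a copy within bounded distance of every vertex. It is \emph{amenable} if it has finite sets $X$ of vertices with $\#\partial X/\#X$ arbitrarily small. We call a plane graph \emph{charged} if its labels assign weights, in some group $\Z/p$, to the corners of its faces, in such a way that every finite face has non-zero total weight. Precise conventions are in~\S\ref{s:plane}.

\begin{mainthm}[see~\S\ref{s:undec}]\label{t:main}
Let $\Gamma$ be a repetitive, amenable, charged plane graph of unbounded treewidth. Then the domino problem on $\Gamma$ is undecidable; indeed, the complement of the halting problem many-one reduces to it.
\end{mainthm}

The graph need not be self-similar, nor even computable. Its faces may be unbounded or infinite, it may have cut points at all scales, and the treewidth of its balls may grow arbitrarily slowly.

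A subset of $\Z^2$ is a graph for nearest-neighbour adjacency. As in~\cite{bs}, tiles may see which neighbouring cells are missing, so we include that information in the labels. Such graphs are always amenable and charged.

\begin{mainthm}[see~\S\ref{s:grid}]\label{t:grid}
The domino problem is undecidable on every connected subset of $\Z^2$ whose graph is repetitive and of unbounded treewidth. In particular, it is undecidable on the generic graph of every black/white substitution of the plane whose iterates are connected and have unbounded treewidth.
\end{mainthm}

\subsection{Self-similar groups}
Bartholdi proved in~\cite{bartholdi} that the domino problem is decidable on the Schreier graphs of bounded self-similar groups. He conjectured (\S1.5 of the arXiv version) that for a contracting group three conditions are equivalent: decidability of the domino problem on all Schreier graphs, decidability of their monadic second-order theory, and finite ramification of the limit space.

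Post-critically finite rational maps are a main source of contracting groups: the iterated monodromy group of such a map is contracting, with the Julia set as its limit space~\cite{nek}. We say that a Julia set is \emph{finitely ramified} if any two of its points are separated by a finite subset. A ray $\xi$ is \emph{regular} if every group element fixing $\xi$ fixes a neighbourhood of $\xi$; regular rays form a dense $G_\delta$ set.

\begin{mainthm}[see~\S\ref{s:julia}]\label{t:julia}
Let $f$ be a post-critically finite rational map of degree at least $2$, whose Julia set is not finitely ramified. Then the domino problem is undecidable on the Schreier graph of every regular ray under the iterated monodromy group of $f$.
\end{mainthm}

\subsection{Earlier work}
Barbieri and Sablik~\cite{bs} proved undecidability for substitutions of ``grid'' type, and Bartholdi~\cite{bartholdi} for those with an ``isthmus''. Both arguments use a specific configuration in the substitution. Theorem~\ref{t:grid} asks only for large grid minors, wherever they come from.

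Among planar graphs, undecidability is also known for the hyperbolic plane~\cite{kari}, for surface groups~\cite{abm}, and more generally for minor-excluded groups that are not virtually free~\cite{egl}. It is known for rhombus tilings~\cite{hln} and for Euclidean tilings of finite local complexity~\cite{hlv,bb}. These last graphs need not be repetitive, but they are quasi-isometric to $\Z^2$. Bartholdi's criterion in~\cite{hyperbolic} applies to towers of amenable graphs in which every vertex has the same number of preimages. The towers we shall meet have no such regularity, and they branch.

\subsection{Some remarks}
The proof has three parts. In~\S\ref{s:towers} we make a Turing machine run on an abstract system of nested curves. The construction simulates itself on a sparser system, an idea we take from Robinson~\cite{robinson} and from Durand, Romashchenko and Shen~\cite{drs}. In~\S\ref{s:rings} we draw such curves on $\Gamma$ as level lines of a height function on the faces. Layering a planar graph in this way is classical~\cite{baker}, and Cohen~\cite{cohen} used local rules to encode a function by its derivative.

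The machine must be allowed to give up on a curve that closes too soon. Since tilings lift to coverings, a long curve could then pretend to be a short one. In~\S\ref{s:undec} we use Euler's formula and amenability to find a place where this does not happen.

Some hypothesis beyond treewidth is needed: Salo's mutilated grid~\cite{bartholdi} has unbounded treewidth and decidable domino problem. We do not settle Bartholdi's conjecture in full. We prove nothing for non-planar Schreier graphs, and add nothing to the decidability results of~\cite{bartholdi}.

\section{The domino problem on plane graphs}\label{s:plane}
A \emph{plane graph} is an infinite, connected graph of bounded degree, with a cyclic order on the half-edges at each vertex, subject to two conditions. Every finite connected subgraph embeds in the sphere compatibly with these orders; and every cycle has a side, its \emph{inside}, containing finitely many vertices. The \emph{faces} are the boundary walks, which may be finite or infinite.

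The half-edges at each vertex are numbered in cyclic order. We assume that the label of an edge determines its number at both ends and the degrees of both ends. Weights of corners are to be determined by the labels at their vertex.

We describe tilesets by \emph{local rules}: finitely many symbols are written on edges and corners, and are constrained at each vertex and along each edge. To obtain dominoes, colour each vertex by all the symbols around it. If $\Gamma$ is repetitive then, by compactness, local rules can be satisfied on $\Gamma$ as soon as they can be satisfied on arbitrarily large balls.

Expand every vertex of degree $>3$ into a tree with vertices of degree $3$, and subdivide every edge twice. Give new corners the weight $0$. This preserves the hypotheses of Theorem~\ref{t:main}, and local rules on the new graph translate to local rules on the old one. In proving Theorem~\ref{t:main} we may and do assume that $\Gamma$ is simple, with all degrees at most $3$.

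A \emph{patch} is a finite connected subgraph $K$ containing the inside of each of its cycles. Its bounded faces are faces of $\Gamma$, called \emph{inner faces}. We write $\#K$ for its number of vertices, and $\partial K$ for the set of half-edges outside $K$ that start at a vertex of $K$. Passing to a suitable connected component and filling it in, we see that amenability provides patches with $\#\partial K/\#K$ arbitrarily small.

\begin{lem}\label{l:count}
For every ball $B$ of $\Gamma$ there is $c>0$ such that every patch $K$ contains at least $c\#K-\#\partial K$ disjoint copies of $B$.
\end{lem}
\begin{proof}
Choose $R$ such that every ball of radius $R$ contains a copy of $B$. Since degrees are bounded, $K$ has $c\#K$ vertices at mutual distance $>2R$. The balls of radius $R$ around them are disjoint, and at most $\#\partial K$ of them are not contained in $K$.
\end{proof}

A \emph{$k$-nest} consists of disjoint cycles $C_1,\dots,C_k$, each inside the next, and $k$ disjoint paths from $C_1$ to $C_k$; we include in it the whole inside of $C_k$. By the grid theorem~\cite{rs}, a graph of unbounded treewidth contains subdivisions of arbitrarily large hexagonal grids. Therefore $\Gamma$ contains $k$-nests for all $k$, and Lemma~\ref{l:count} applies to them.

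\section{Towers}\label{s:towers}
Two disjoint subsets of a linearly ordered set \emph{cross} if there are $a<b<a'<b'$ with $a,a'$ in one of them and $b,b'$ in the other.

A \emph{tower} consists of a set of \emph{rings}, a set of \emph{links}, and a \emph{word} for each ring. The rings form a rooted forest. Each link \emph{meets} a sequence of rings, each the parent of the preceding one; it \emph{starts} on the first and \emph{ends} on the last. The word of a ring is a linear ordering of the links that meet it. We require:
\begin{enumerate}
\item[(T1)] the links that meet both a ring and its parent come in the same order in the two words;
\item[(T2)] in the word of a ring, the sets of links coming from two different children do not cross.
\end{enumerate}
A tower is \emph{short} if each link meets two rings. It is \emph{long} if its rings are divided into \emph{active} and \emph{passive} ones, and each link meets three rings: active, passive, active.

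The \emph{family} of a ring is the set of links starting on it. In a short or long tower, the families that reach a given ring from below do not cross in its word, by (T1) and (T2). Thus whatever reaches the ring between two successive links of a family is a union of entire families.

A \emph{strip} of height $T$ is a tower with a \emph{spine} $r_0,\dots,r_T$ of rings, each the parent of the preceding one, whose words are bi-infinite. The links meeting both $r_i$ and $r_{i+1}$ must be unbounded in both directions in both words. All other rings have finite words and finitely many descendants.

A \emph{program} is a finite set of colours together with a non-deterministic finite automaton, or two of them (active and passive) for long towers. Given a colouring of the links, an automaton reads the word of a ring, seeing of each link its colour and whether it starts or ends there. The colouring is \emph{valid} if every finite word is accepted and, in a strip, the words of $r_1,\dots,r_{T-1}$ admit bi-infinite runs.

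\begin{prop}\label{p:tower}
From a Turing machine $M$ one can compute a program for short towers such that
\begin{enumerate}
\item if $M$ does not halt, every finite short tower has a valid colouring;
\item if $M$ halts, there is $T$ such that no short strip of height $T$ has a valid colouring.
\end{enumerate}
\end{prop}
The proof occupies the rest of this section. We begin with two tools.

\subsection{Joining links}
Consider a ring $r$ on which some non-crossing families end. The links starting on $r$ cut its word into intervals. Call a link ending on $r$ \emph{selected} if it is the first of its family in its interval, and that family also has links in an earlier and in a later interval.

An interval contains at most one selected link. Indeed, if $a<b$ were two, then an earlier link of the family of $b$ and a later link of the family of $a$ would make these families cross.

To \emph{join at $r$} means to concatenate every selected link with the next link starting on $r$, and to discard all other links that start or end on $r$. This preserves (T1) and (T2). If $r$ is on the spine of a strip, the family coming from the spine has selected links arbitrarily far in both directions.

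\begin{lem}\label{l:join}
Finite automata on $r$ and on the rings where its incoming families start can determine the selected links, using a bounded number of extra bits on each link. That is, the bits can be chosen so that the automata run, and every run marks exactly the selected links.
\end{lem}
\begin{proof}
Each starting ring marks its first and last link. For a link $e$ other than the first, let $\beta(e)=1$ if $e$ and its predecessor in the family lie in different intervals, and $\beta(e)=0$ otherwise.

The ring $r$ checks $\beta$ using a bit $u$. It sets $u=1$ at every link starting on $r$. At an incoming link $e$ it checks $u=\beta(e)$ and then sets $u=0$. At the first link of a family it checks instead that $u$ equals a bit $\sigma$ which is constant on the family. After the last link it replaces $u$ by the disjunction of $\sigma$ and of all the $\beta$'s in the family; the starting ring supplies this value. By induction on the nesting of families, $u$ always tells whether a link has started since the preceding link of the innermost unfinished family. Hence $\beta$ is correct.

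The starting ring then marks $e$ if $\beta(e)=1$ and $\beta(e')=1$ for some later $e'$. It guesses the second condition, and checks that no link with $\beta=1$ follows a negative guess and that no positive guess is pending at the end of the word. On the spine there is no first or last link, and every negative guess is refuted; so the marking is correct there too.
\end{proof}

\subsection{Bundling links}
Fix a large integer $c$. A \emph{message} consists of a \emph{payload} of $c$ bits and a \emph{tag} of bounded size. A ring \emph{transmits} by writing a message on each link of its family, as follows.

If the family has fewer than $15$ links, they are all idle. Otherwise it is cut into consecutive groups of $5$ links, followed by at most $4$ idle links. The first group is \emph{opening}, the last is \emph{closing}, and the others are \emph{bundles}. Tags record these roles and the position within the group. The \emph{content} of a group is the list of its $5$ payloads. The opening and closing groups must have the same content. All this can be checked by a finite automaton, and on a bi-infinite family it forces every link to belong to a bundle. We place each bundle, in all words, at the position of its last link.

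A ring reached by such families \emph{receives} as follows. It keeps a register $Z$ of $5$ payloads, initially arbitrary, and ignores idle links. At the first link of a group that is not opening, it loads an arbitrary value into $Z$. At the $i$th link of every group, it checks that the payload is $Z_i$.

\begin{lem}\label{l:bundle}
In every run of the receiver, $Z$ is the content of a bundle when its last link is read. Conversely, in a finite tower, for any contents of the bundles there are contents of the other groups for which the receiver has a run.
\end{lem}
\begin{proof}
We claim that reading an entire finite family, with everything nested in it, leaves $Z$ unchanged. By induction on nesting, $Z$ is unchanged between successive links of the family. So $Z$ equals the content of each group while that group is read. Its value before the family is the opening content, and its value afterwards is the closing content; these agree. The first statement follows, also for a bi-infinite family. For the second, go from left to right and give each opening group the current value of $Z$.
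\end{proof}

Thus a bundle carries $5c$ arbitrary bits, however deeply families are nested.

\subsection{The derived tower}
Let $\mathcal T$ be a long tower whose active rings have \emph{types} $0$ and $1$, different at the two ends of each link. Links and bundles have the type of the ring on which they start. All links through a passive ring end on the same ring, so they have the same type.

The \emph{derived tower} $\mathcal T'$ is obtained in four steps.
\begin{enumerate}
\item Keep only the bundles. Cut each bundle of type $0$, at its passive ring, into a lower and an upper half, listed in this order in the word of that ring.
\item Join at every ring of type $0$. This concatenates bundles of type $1$ with lower halves.
\item Join at every ring of type $1$. This concatenates upper halves with the links made in step~(2).
\item Delete the active rings.
\end{enumerate}
Before the last step, a surviving link meets five rings
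\[P,\ Y,\ Q,\ X,\ P',\]
where $Y$ has type $1$, $X$ has type $0$, and $P,Q,P'$ are passive. So $\mathcal T'$ is again long. Its active rings are the passive rings of $\mathcal T$ crossed by links of type $0$. If $\mathcal T$ is finite, $\mathcal T'$ has at most a fifth as many links. If $\mathcal T$ is a strip of height $T$ then, after dropping some rings at both ends, $\mathcal T'$ is a strip of height at least $T/2-10$.

\subsection{The program}
Encode $M$ by a finite alphabet $Q$, a letter $q_0\in Q$ and a partial map $\delta\colon(Q\cup\{\#\})^3\to Q$. The word $x^0$ is $q_0$; the word $x^{n+1}$ has length $n+2$, and
\[x^{n+1}_i=\delta(x^n_{i-1},x^n_i,x^n_{i+1})\qquad(0\le i\le n+1),\]
missing letters being read as $\#$. The machine halts if and only if some $x^n$ is undefined.

A \emph{cell} is a triple $(a,b,a')$ with $b\in Q$ and $a,a'\in Q\cup\{\#\}$. It is \emph{first} if $a=\#$ and \emph{last} if $a'=\#$. Its \emph{offspring} consists of a cell with middle letter $\delta(a,b,a')$, which is not last, and is first exactly when $a=\#$. If $a'=\#$, this is followed by a second cell, with middle letter $\delta(b,\#,\#)$, which is last and not first. The remaining letters of the offspring are free.

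The colour of a link in a long tower has three components: a message; a \emph{display}, which is a message or is blank; and an optional cell. It takes $2c+O(1)$ bits. We fix $c$ so large that a bundle has room for two optional colours and for the bits of Lemma~\ref{l:join}. A bundle of type $0$ has two fields for colours, called \emph{end} and \emph{start}; a bundle of type $1$ has one, called \emph{through}.

The automaton $\mathfrak A$ for active rings checks the following.
\begin{enumerate}
\item[(A1)] The ring has a type, recorded in the tags of its family; incoming links have the other type. It transmits messages on its family, and receives incoming messages. It takes its part in the joins of steps (2) and (3), as in Lemma~\ref{l:join}.
\item[(A2)] On a ring of type $0$, the displays of its family form a second transmission, with the same tags and the same contents of bundles. The \emph{end} field of an outgoing bundle equals the \emph{through} field of the bundle joined to it, and is empty if there is none.
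\item[(A3)] On a ring of type $1$, the \emph{start} fields of incoming bundles and the \emph{through} fields of outgoing bundles are non-empty exactly for the bundles joined in step~(3), and agree on joined pairs. If a \emph{through} field is non-empty, its display component is the display of the last link of its bundle. All other displays in the family are blank.
\item[(A4)] On a ring of type $0$, every link of the family carries the cell $(\#,q_0,\#)$. On a ring of type $1$, if a \emph{through} field has a cell then the first one or two links of its bundle carry offspring of that cell; there are no other cells in the family.
\item[(A5)] If $(a,b,a')$ and $(d,e,d')$ are consecutive cells in the family, with $a'\ne\#\ne d$, then $a'=e$ and $d=b$.
\end{enumerate}

The automaton $\mathfrak P$ for passive rings looks only at the non-blank displays, and receives them. It plays the part of the starting ring in the join of step~(3). Finally it runs a copy of $\mathfrak A$: for each bundle, it gives that copy the \emph{end} field as the colour of an ending link and then the \emph{start} field as the colour of a starting link, omitting empty fields. The definition is not circular, since $\mathfrak A$ does not refer to $\mathfrak P$.

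\begin{lem}\label{l:derive}
A valid colouring of a long tower or strip $\mathcal T$ induces, by its \emph{through} fields, a valid colouring of $\mathcal T'$. Conversely, if $\mathcal T$ is finite and types are given, every valid colouring of $\mathcal T'$ is induced by a colouring of $\mathcal T$ satisfying all conditions except possibly \textup{(A4)} and \textup{(A5)}. Its cells may be chosen at will.
\end{lem}
\begin{proof}
By Lemmas~\ref{l:join} and~\ref{l:bundle}, conditions (A1)--(A3) say that each derived link has one colour, written in its \emph{start}, \emph{through} and \emph{end} fields, and that all other fields are empty. A passive ring crossed by links of type $0$ therefore gives its copy of $\mathfrak A$ exactly its own word in $\mathcal T'$. On a passive ring crossed by links of type $1$, the non-blank displays are, by (A3), exactly those of its word in $\mathcal T'$; so $\mathfrak P$ behaves in the same way in both towers.

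For the converse, fill in the fields as just described. Lemma~\ref{l:join} provides the extra bits, and Lemma~\ref{l:bundle} provides the opening and closing groups, separately for messages and for displays.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tower}]
We first prove both statements for long towers.

Suppose $M$ does not halt. We show, by induction on the number of links, that every finite long tower has a valid colouring in which the cells of each family split into non-crossing \emph{tapes}, each tape listing the triples of some $x^n$. A tower without links is trivially coloured. Otherwise choose types according to depth, colour $\mathcal T'$, and apply Lemma~\ref{l:derive}. Choose the offspring of a tape for $x^n$ to be a tape for $x^{n+1}$.

All links of a family of $\mathcal T'$ pass through the same ring of type $1$, in order, and different families do not cross there. So the new tapes do not cross. If $u,v$ are consecutive cells, $u$ is not last and $v$ is not first, then they lie in the same tape: otherwise the predecessor of $v$ and the successor of $u$ would make two tapes cross. Hence (A5) holds.

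Suppose now that $x^J$ is undefined, and consider a validly coloured strip. If it is high enough, we may derive it $J$ times and still find on the spine a passive ring $P$ crossed by links of type $0$. In each earlier tower, $P$ is passive and is crossed by links of type $1$.

By (A4), the links through $P$ in the $J$th tower all carry $(\#,q_0,\#)$, and the cells through $P$ in each earlier tower are the offspring of those in the next one. Call a tape the set of descendants, in a given tower, of one of the initial cells. As above, each tape lies in one family, and tapes do not cross in the word of $P$.

Tapes are finite, so in the original strip there is one with no other cell between its extreme cells. The same is then true of its ancestors in their own families, since an intruding cell would have intruding offspring. Condition (A5) thus applies to all consecutive cells of these tapes. They spell $x^0,\dots,x^J$, a contradiction.

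It remains to pass to short towers. Let every ring declare itself active or passive, differently at the two ends of each link. Join at the passive rings, using Lemma~\ref{l:join}, and mark the discarded links so that all rings ignore them. Require joined links to have equal colours, and run the program above on the resulting long tower. This turns finite towers into finite towers, and strips into strips of almost the same height.
\end{proof}

\section{Rings in plane graphs}\label{s:rings}
Let $\Gamma$ be as in Theorem~\ref{t:main}. We now construct a tileset $\Theta_M$ that draws towers on $\Gamma$.

\subsection{The rules}
\begin{enumerate}
\item[(R1)] Every face carries an element of $\Z/3$, and no vertex sees all three elements.
\end{enumerate}
Lift the differences across edges to $\{-1,0,1\}$. They sum to $0$ around every vertex, so they are the differences of an integer \emph{height} function on the faces. Every vertex lies on $0$ or $2$ edges whose sides have different heights. These edges therefore form disjoint cycles and bi-infinite paths, which we call \emph{rings}. A ring has a low side and a high side, and its \emph{level} is the height on the low side. We orient it with the low side on its left.
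\begin{enumerate}
\item[(R2)] Some edges of rings are \emph{gates}; a gate belongs to the face on its low side. All other edges carry an arrow, and every vertex has exactly one outgoing arrow.
\item[(R3)] Every finite face has a gate.
\end{enumerate}
Rule (R3) is local because $\Gamma$ is charged: along each face, keep a counter in $\Z/p$ that adds up the weights of the corners, and may be reset only at a gate of that face.

A \emph{seam} of a ring is a vertex of it whose arrow leaves the ring on the high side.

Each gate is a link. It starts on the ring containing it, crosses the face $f$ on its high side, and ends at the gate of $f$. If $f$ is finite and has a single gate, we draw the links through $f$ as disjoint curves, which orders their ends along that gate.
\begin{enumerate}
\item[(R4)] The automaton of Proposition~\ref{p:tower} runs along every ring. At a gate, it reads the link starting there. It then travels once around the face owning the gate, reads in order the links that end at the gate, and continues along the ring. It must reach each seam in a final state, and leaves it in an initial state.
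\end{enumerate}
Each edge stores one colour and boundedly many states, so this is a local rule. On a face with several gates, the automaton simply leaves the face at the next gate it meets. We shall draw no conclusion from such faces, nor from infinite ones. The tileset $\Theta_M$ consists of (R1)--(R4).

The \emph{excess} of a finite face is its number of gates minus one, and a \emph{defect} is a face of positive excess. The excess of a patch is the sum of the excesses of its inner faces. The \emph{disc} of a cycle is the patch formed by the cycle and its inside.

\begin{lem}\label{l:euler}
Under \textup{(R1)--(R3)}:
\begin{enumerate}
\item the arrows form no oriented cycle;
\item the excess of a patch $K$ is less than $\#\partial K$;
\item a finite ring has its low side inside, and no face inside it is higher than its level. Its number of seams is one more than the excess of its disc.
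\end{enumerate}
\end{lem}
\begin{proof}
Let a patch have $V$ vertices, $E$ edges, $F$ inner faces and $g$ gates, and let $x$ be the number of its vertices whose arrow is not an edge of the patch. Then $E=V-x+g$ and $V-E+F=1$, so
\[x=1+g-F\ge1+\text{excess}.\]
The disc of an oriented cycle would have $x=0$, and every patch has $x\le\#\partial K$. This proves (1) and (2).

A highest face inside a finite ring has a gate, which must lie on the ring. This gives the first part of~(3). All gates in the disc then belong to inner faces, so the inequality is an equality; and $x$ counts the seams.
\end{proof}

It follows that a face inside a finite ring, of height equal to the level of the ring, has all its gates on the ring. Also, the outermost rings inside a finite ring of level $t$ have level $t-1$. The \emph{depth} of a finite ring is the length of the longest chain of nested rings in its disc.

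\begin{lem}\label{l:order}
Let $r$ be a finite ring with a single seam. Suppose that two links starting on $r$, an arc $\rho$ of $r$, and an arc $\alpha$ of a ring of the next level bound a finite region, on the high side of $\rho$ and the low side of $\alpha$. If $\alpha$ has no seam, then neither has $\rho$.
\end{lem}
\begin{proof}
Arrows do not cross links, do not run along gates, and do not leave $\alpha$ on its high side. The only arrow leaving the disc of $r$ is at the seam. If the seam were on $\rho$, no arrow would leave the union of the region and the disc, contradicting Lemma~\ref{l:euler}(1).
\end{proof}

We use this as follows. Suppose that all links of $r$ end on a seamless arc, for instance on a finite ring cut open at its only seam. By planarity they arrive in their cyclic order on $r$. By the lemma, they arrive in the linear order that starts at the seam of $r$. This is (T1); and (T2) holds by planarity.

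\subsection{Constructing tilings}
The half-edges of $\partial K$ cut the outer boundary of a patch $K$ into \emph{outer arcs}. A \emph{relief} on $K$ assigns integers to the inner faces and outer arcs. It must change by at most $1$ across each edge and each half-edge of $\partial K$, and every inner face must have a higher neighbour. The height function of any tiling restricts to a relief. Moreover, every patch has a relief: take minus the dual distance to the set of outer arcs.

Given a relief, we enlarge $K$ to a finite planar graph $\widehat K$. If the outer arcs do not all have the same height, take a maximal run of consecutive arcs of minimal height $t$. Draw a path between the two half-edges bounding the run, and let the half-edges within the run end on this path. The two bounding half-edges continue beyond it, and the new outer arc gets height $t+1$. Repeat until all outer arcs have the same height. Then let all half-edges end on a surrounding cycle, and make the outer face one unit higher.

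Every bounded face of $\widehat K$ has a higher neighbour; choose one gate for each. The gates form a spanning tree of the dual graph, so the other edges form a spanning tree of $\widehat K$. Orient it towards a vertex of the surrounding cycle, which we count as the seam of that cycle. We call the result a \emph{model} on $K$. It does not depend on $M$.

\begin{lem}\label{l:model}
In a model, every ring has exactly one seam. If $M$ does not halt, every model on $K$ can be decorated so that \textup{(R1)--(R4)} hold throughout $K$. In particular, $\Theta_M$ then tiles $\Gamma$.
\end{lem}
\begin{proof}
The proofs of Lemmas~\ref{l:euler} and~\ref{l:order} apply to $\widehat K$, which has no defects. So each ring has one seam, and the rings, cut open at their seams, form a finite short tower. (Add one more ring for the links that enter the outer face.) Proposition~\ref{p:tower}(1) colours this tower. The last statement follows by compactness.
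\end{proof}

\subsection{Obstructing tilings}
Consider a tiling of $\Gamma$ by $\Theta_M$, and choose one gate for each finite face. An \emph{ascent} is a curve that passes from face to face through the chosen gates. Ascents may merge, but do not cross.

A \emph{$(T,N)$-window} is a closed topological disc bounded by two ascents, an arc $\alpha_0$ of a ring of some level $t$, and an arc $\alpha_T$ of a ring of level $t+T$. It must lie on the high side of $\alpha_0$ and the low side of $\alpha_T$, and contain $N$ disjoint ascents from $\alpha_0$ to $\alpha_T$, its two sides included. For each $i$, rings of level $t+i$ meet each side exactly once. Within the window they therefore consist of one arc $\alpha_i$ joining the sides, and of finite rings.

The window is \emph{clean} if every face meeting its interior is finite with a single gate, and the arcs $\alpha_0,\dots,\alpha_T$ have no seam.

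\begin{lem}\label{l:window}
If $M$ halts, there are $T,N$ such that no tiling by $\Theta_M$ has a clean $(T,N)$-window.
\end{lem}
\begin{proof}
Take $T$ from Proposition~\ref{p:tower}(2), and consider a clean window. Every finite ring in it has one seam. A link starting on $\alpha_{i-1}$ ends on $\alpha_i$, because a finite ring of the window cannot enclose $\alpha_{i-1}$. The links of a finite ring all end on the finite ring just around it, if there is one in the window, and otherwise on one of the arcs. By planarity and Lemma~\ref{l:order}, conditions (T1) and (T2) hold.

An ascent across the window is a sequence of links $e_0,\dots,e_{T-1}$, with $e_{i-1}$ going from $\alpha_{i-1}$ to $\alpha_i$. Cut the word of each $\alpha_i$, $i\ge1$, just after $e_{i-1}$, and that of $\alpha_0$ just after $e_0$. By the reading order in (R4), the links from $\alpha_i$ to $\alpha_{i+1}$ that precede the cut are, in both words, those up to and including $e_i$. No finite ring has links on both sides of the ascent.

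If $N$ is large, two ascents see the same states of the automaton at their cuts on $\alpha_1,\dots,\alpha_{T-1}$. Repeating periodically the part between them produces a validly coloured strip of height $T$, which is impossible.
\end{proof}

From now on, if $M$ halts, $T$ and $N$ are as in this lemma.

\begin{lem}\label{l:cut}
Suppose that $M$ halts. For every $s$ there is $D$ with the following property. Let $r_0,\dots,r_{T+1}$ be nested finite rings of consecutive levels in a tiling by $\Theta_M$, the disc of $r_{T+1}$ having excess at most $s$. Then the disc of $r_0$ lies in a finite set $X$ of vertices with $\#\partial X\le D$. Moreover $\partial X$ lies within dual distance $D$ of every face adjacent to $r_0$.
\end{lem}
\begin{proof}
The faces along the outside of $r_0$ form a closed dual walk $\omega$. From each of them, ascend $T$ steps to a face whose gate lies on $r_{T+1}$. Let $w$ be the number of different faces reached.

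There are then $w$ disjoint ascents from $r_1$ to $r_{T+1}$, cutting the annulus between these rings into $w$ sectors. The rings $r_1,\dots,r_{T+1}$ have at most $(T+1)(s+1)$ seams in all, and there are at most $s$ defects, each meeting at most two sectors. Since no $N$ consecutive ascents form a clean window, $w$ is bounded in terms of $s$, $T$ and $N$.

Since ascents do not cross, the faces of $\omega$ leading to a given face form an interval of $\omega$. Two consecutive faces in the same interval give, with their ascents, a closed dual walk of length at most $2T+1$. Adding all these walks to $\omega$ modulo $2$ leaves a closed walk of length at most $(2T+1)w$.

Each of these short walks is, modulo $2$, the boundary of a finite set of vertices. None crosses an edge of the disc of $r_0$, so each of these sets contains the disc or misses it. Their sum $\omega$ bounds the disc, so one of the sets contains it. Finally, all faces involved are within dual distance $T$ of a walk of length at most $(2T+1)w$.
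\end{proof}

\section{Undecidability results}\label{s:undec}
We now prove Theorem~\ref{t:main}. There are three cases, which depend only on $\Gamma$. In each, we give a tileset computable from $M$ that tiles $\Gamma$ if and only if $M$ does not halt.

Say that $\Gamma$ has \emph{bottlenecks} if, for some $s$, there are arbitrarily large patches with $\#\partial K\le s$. Say that $\Gamma$ is \emph{$d$-shallow} if, for every $R$, there are a model on some patch and a ball of radius $R$ in that patch containing no seam of a ring of depth $>d$.

\subsection{Graphs with bottlenecks}
We use $\Theta_M$. By Lemma~\ref{l:model}, it suffices to derive a contradiction from a tiling when $M$ halts. Take $s$ from the definition of bottlenecks and $D$ from Lemma~\ref{l:cut}, and let $k$ be large compared to $s$, $T$ and $D$. By Lemma~\ref{l:count}, some patch $K$ with $\#\partial K\le s$ contains a $3k$-nest. Its excess is less than $s$, and at most $s$ rings meet $K$ without being contained in it.

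Ascend from a face inside $C_1$. Every inner face has a gate, so the ascent eventually crosses $C_{3k}$. It visits at least $k$ faces, of different heights, between $C_k$ and $C_{2k}$. Among these we may therefore find a face $f$ such that the next $T+2$ rings $r_0,\dots,r_{T+1}$ crossed by the ascent all lie in $K$. They are nested, and $r_0$ encloses the face from which we started.

Let $X$ be given by Lemma~\ref{l:cut}. Its boundary is within dual distance $D$ of $f$, so lies strictly between $C_1$ and $C_{3k}$. The set $X$ meets the disc of $C_1$, so contains $C_1$; and it is finite, so misses $C_{3k}$. The $3k$ disjoint paths of the nest then give $3k\le\#\partial X\le D$, a contradiction.

\subsection{Graphs without bottlenecks that are not shallow}
Suppose that $\Gamma$ has no bottlenecks and is not $d$-shallow for any $d$. We use $\Theta_M$ again, and suppose that $M$ halts and that a tiling is given.

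We claim that, for every $d$, the tiling has a finite ring of depth $>d$ with no defect inside. There is $R$ such that, in every model, every ball of radius $R$ in the patch contains a seam of a ring of depth $>d$. Take a patch $K$, write $b=\#\partial K$, and build a model from the relief of the tiling. By Lemma~\ref{l:count}, $K$ contains $c\#K-b$ disjoint balls of radius $R$, with $c>0$ independent of $K$.

Each ring of the model has one seam, so at least $c\#K-b$ rings of depth $>d$ meet $K$. All but $b$ of them lie in $K$; these are also rings of the tiling, with the same depth. Rings are disjoint, so at most $c\#K/2$ of them have length $>2/c$. As there are no bottlenecks, the discs of the others have at most $n$ vertices, for some $n$ independent of $K$. Each defect thus lies inside at most $n$ of them, and there are fewer than $b$ defects. So at least
\[c\#K/2-(n+2)b\]
of these rings enclose no defect. By amenability this is positive for some $K$, proving the claim.

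Take such a ring as $r_{T+1}$. It encloses a chain $r_0,\dots,r_T$ of consecutive levels, with $r_0$ of depth at least $d-T$. Apply Lemma~\ref{l:cut} with $s=0$, and fill in the component of $X$ containing $r_0$. We obtain a patch with at least $d-T$ vertices and boundary of size at most $D$. Since $D$ does not depend on $d$, the graph has bottlenecks, a contradiction.

\subsection{Shallow graphs}
Suppose finally that $\Gamma$ is $d$-shallow. We add one rule to $\Theta_M$.
\begin{enumerate}
\item[(R5)] Every face and every ring carries a number in $\{1,\dots,d+1\}$. At a gate, the ring and the low face carry the same number $n$, and the high face carries at least $\min(n+1,d+1)$. Rings numbered $d+1$ have no seam.
\end{enumerate}
In a model, number each ring by the minimum of its depth and $d+1$. Then (R5) fails only at seams of rings of depth $>d$. If $M$ does not halt, Lemma~\ref{l:model} and shallowness thus give tilings of arbitrarily large balls, and hence of $\Gamma$.

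Suppose that $M$ halts and that a tiling is given. Rings numbered $d+1$ are infinite, by Lemma~\ref{l:euler}(3). Take a patch $K$ with $b=\#\partial K$. The infinite rings meet $K$ in at most $b$ paths, which we call \emph{traces}.

By Lemma~\ref{l:count}, $K$ contains $c\#K-b$ disjoint $(d+T+2)$-nests. In each, ascend from a face inside $C_1$. After $d$ steps, the next $T+1$ gates lie on rings numbered $d+1$. We obtain $c\#K-b$ disjoint ascents, each from a trace of some level $t$ to a trace of level $t+T$.

For fixed $t$, these traces and ascents are the vertices and edges of a planar multigraph. A simple planar graph has at most three times as many edges as vertices, and each trace occurs for at most two values of $t$. So at most $6b$ pairs of traces are connected by our ascents.

Two ascents connecting the same pair bound, with segments of the two traces, a disc in $K$. The remaining parts of the two rings are infinite and do not cross its boundary, so they lie outside the disc. Thus the disc is on the high side of the lower trace and on the low side of the upper one. Grouping the ascents of each pair into runs of $N$ consecutive ones, we obtain at least
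\[(c\#K-b)/N-6b\]
$(T,N)$-windows. Their arcs $\alpha_i$ lie on rings numbered $d+1$, so have no seam. Windows with the same bottom level $t$ have disjoint interiors, since a window meets no infinite ring of level $t$ or $t+T$ except along $\alpha_0$ and $\alpha_T$.

A face meeting the interior of such a window has height at most $t+T$. If its height is $h\le t$, then it lies inside a finite ring of level $t$, and its ascent crosses finite rings of levels $h,\dots,t$. Their numbers increase strictly and are at most $d$, so $h>t-d$. Each defect therefore meets at most $d+T$ of our windows.

There are fewer than $b$ defects in $K$. By amenability, we may choose $K$ so that some window is clean. This contradicts Lemma~\ref{l:window}, and completes the proof of Theorem~\ref{t:main}.\qed

\section{Self-similar graphs}
\subsection{Subsets of the grid}\label{s:grid}
\begin{proof}[Proof of Theorem~\ref{t:grid}]
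An infinite connected subset of $\Z^2$ is a plane graph of polynomial growth, so it is amenable. Traverse each face keeping it on the left. Give a corner the weight $1,0,-1,-2$ according as it is a left turn, straight, a right turn or a reversal. Every finite face has total weight $4$, which is non-zero in $\Z/3$. Theorem~\ref{t:main} applies.

Consider now a substitution given by a set $S$ of black cells in a rectangle, as in~\cite{bs,bartholdi}. A ray $\xi\in S^\N$ positions each iterate inside the next one, and their union is a graph $\Gamma_\xi$. By \emph{generic} we mean that every letter occurs infinitely often in $\xi$.

If the iterates have unbounded treewidth, $S$ is not contained in one side of the rectangle. For generic $\xi$, every ball of $\Gamma_\xi$ then lies, with all its neighbouring cells, inside the rectangle of some iterate. Every vertex of $\Gamma_\xi$ belongs to a copy of that iterate, which is connected. So $\Gamma_\xi$ is repetitive.
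\end{proof}

\subsection{Julia sets}\label{s:julia}
Let $f$ be a post-critically finite rational map, with post-critical set $P$ and Julia set $J$. Draw in the sphere minus $P$ a bouquet of circles with exactly one point of $P$ in each complementary region. Its loops generate the iterated monodromy group $G$, acting on $S^\N$ with $\#S=\deg f$. We use these generators; decidability of the domino problem does not depend on this choice.

The preimage $\Gamma_n$ of the bouquet under $f^n$ is the Schreier graph of $G$ on $S^n$. Taking prefixes maps the Schreier graph $\Gamma_\xi$ of a ray onto $\Gamma_n$ by a covering.

We use the following facts from~\cite[Chapters 2, 3, 5 and 6]{nek}. The group $G$ is contracting, recurrent and transitive on each $S^n$, and the graphs $\Gamma_\xi$ have polynomial growth. For some $\lambda<1$, the edges of $\Gamma_n$ have spherical diameter $O(\lambda^n)$, and deleting the first letter moves a vertex of $\Gamma_n$ by $O(\lambda^n)$. The set $J$ is covered by non-empty compact tiles $J_v$, $v\in S^n$. Each tile is within $O(\lambda^n)$ of its vertex $v$, and lies in the tiles of the suffixes of $v$. Two tiles of level $n$ meet only if their indices are at bounded distance in $\Gamma_n$.

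\begin{lem}\label{l:img}
If $\xi$ is regular, then $\Gamma_\xi$ is a repetitive, amenable, charged plane graph.
\end{lem}
\begin{proof}
Order the half-edges at each vertex as in the bouquet. Every finite subgraph of $\Gamma_\xi$ embeds in $\Gamma_n$ for large $n$, and hence in the sphere.

Let $C$ be a cycle, with images $C_n\subseteq\Gamma_n$. For large $n$ these are simple curves, $f$ maps $C_{n+1}$ homeomorphically to $C_n$, and their diameters tend to $0$. So some such $C_n$ bounds a disc $D_n$ containing at most one point of $P$. The components of $f^{-1}(D_n)$ are discs. The one bounded by $C_{n+1}$ maps homeomorphically to $D_n$, and contains at most one point of $P$ since $f(P)\subseteq P$. By induction, the part of $\Gamma_n$ in $D_n$ lifts isomorphically to all levels, and so to $\Gamma_\xi$. It is a finite side of $C$.

Since $\xi$ is regular, the ball of given radius around a vertex $\eta$ is isomorphic to the ball around any vertex that shares a long enough prefix with $\eta$. By transitivity on $S^n$, every vertex is within bounded distance of such a vertex. So $\Gamma_\xi$ is repetitive. It is amenable because it has polynomial growth.

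Each face of $\Gamma_\xi$ covers a face of the bouquet, whose boundary spells some $g\in G$. If it is finite, the degree of this covering is the length of an orbit of $g$ on $S^\N$. From one level to the next, the length of an orbit is multiplied by an integer at most $\#S$. So a prime $p>\max(\#S,\#P)$ divides the length of no finite face, and we give every corner the weight $1\in\Z/p$.
\end{proof}

\begin{lem}\label{l:ramified}
If $\Gamma_\xi$ has bounded treewidth, then $J$ is finitely ramified.
\end{lem}
\begin{proof}
We first note the following:
\begin{enumerate}
\item[($*$)] for every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, vertices of $\Gamma_n$ at spherical distance $<\delta$ are joined in $\Gamma_n$ by a path of diameter $<\varepsilon$.
\end{enumerate}
Indeed, fix $m$, and let $2\delta$ be smaller than the distance between any two disjoint tiles of level $m$. For large $n$, the suffixes of length $m$ of our two vertices are joined by a path of bounded length in $\Gamma_m$. By recurrence, two vertices of $\Gamma_{i+1}$ whose suffixes are equal or adjacent in $\Gamma_i$ are at bounded distance. Refining the path level by level gives a path of diameter $O(\lambda^m)$ in $\Gamma_n$. Taking $m$ large proves~($*$).

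Let $z\in J\setminus P$, and let $D'\subset D$ be concentric round discs around $z$, with $D$ disjoint from $P$. Connected subgraphs of $\Gamma_n$ inside $D$ lift isomorphically to $\Gamma_\xi$, so their treewidth is less than some $k$. We claim that the number of disjoint paths of $\Gamma_n$ crossing $D\setminus D'$ is bounded for large $n$.

Draw $k+1$ concentric circles in this annulus, and apply ($*$) with $\varepsilon$ small compared to their spacing. Cut each circle into finitely many arcs of length $<\delta/2$. Among sufficiently many disjoint crossing paths, some $k+1$ pass through a common arc on every circle. By ($*$) there is, near each circle, a connected subgraph meeting all these paths; and these subgraphs are disjoint. The unions of one path and one subgraph are connected and intersect pairwise, and no $k$ vertices meet them all. Some bag of any tree decomposition meets them all, so the treewidth is at least $k$. This proves the claim.

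By Menger's theorem, sets of bounded size in the annulus meet all crossing paths of $\Gamma_n$. Along a subsequence they converge to a finite set $Z\not\ni z$. No path in $J\setminus Z$ goes from $z$ to the exterior of $D$, since by ($*$) it could be approximated by paths in $\Gamma_n$. As $J$ is locally path-connected, the component of $z$ in $J\setminus Z$ is a neighbourhood of $z$ in $\overline D$ with finite boundary.

Finally, given distinct $x,y\in J$, choose a circle that separates them and avoids $P$. Cover its intersection with $J$ by finitely many such neighbourhoods, whose closures avoid $x$ and $y$. The union of their boundaries is finite and separates $x$ from $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:julia}]
By Lemma~\ref{l:ramified}, the graph $\Gamma_\xi$ has unbounded treewidth. By Lemma~\ref{l:img}, it satisfies the other hypotheses of Theorem~\ref{t:main}.
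\end{proof}

\end{document}
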